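\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\VT}{\mathrm{VT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}
\title[The parametric Oka property]{A short proof of the parametric Oka principle for liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

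\begin{abstract}
Let $\pi\colon E\to B$ be a subelliptic submersion of reduced complex spaces, or a holomorphic fiber bundle whose fiber has the parametric Oka property. We give a short proof of Forstneri\v c's theorem that liftings through $\pi$ satisfy the Oka principle with approximation, jet interpolation and compact Hausdorff parameters. An auxiliary variable turns the theorem into an approximation problem on convex sets, which is solved by cutting off a small cap. The proof uses no Morse theory, stratifications, Cartan strings or complexes of sections.
\end{abstract}
\maketitle

\section{The parametric Oka property}

The purpose of this paper is to give a simple proof of the main theorem of \cite{F09}. That theorem concerns a continuous family $f$ of holomorphic maps from a Stein space $X$ to the base of a subelliptic submersion $\pi\colon E\to B$. It says that any continuous lifting $F$ of $f$ can be deformed, through liftings, to a family of holomorphic ones.
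\[
\xymatrix{ & E \ar[d]^{\pi} \\ X\times P \ar[r]_{f} \ar[ur]^{F} & B }
\]

We first fix the terminology. Complex spaces are reduced and paracompact, and $E$ carries a complete distance function. A \emph{parameter space} is a compact Hausdorff space $P$. A map on an open subset of $X\times P$ is \emph{holomorphic} if it is continuous, and holomorphic in $x\in X$ for each $p\in P$. A \emph{lifting} of $f$ is a continuous map $F$ with $\pi\circ F=f$. ``Near $A$'' means on an open neighborhood of $A$. For a homotopy, this neighborhood does not depend on the time.

\begin{definition}\label{POP}
A holomorphic map $\pi\colon E\to B$ has the \emph{parametric Oka property} (POP) if the following holds. Let $X$ be a Stein space, $K\subset X$ a compact $\cO(X)$-convex set, $X'\subset X$ a closed subvariety, and $P_0$ a closed subset of a parameter space $P$. Put
\[
T=(X\times P_0)\cup(X'\times P).
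\]
Let $f\colon X\times P\to B$ be holomorphic, and let $F$ be a lifting of $f$ that is holomorphic near $K\times P$, on $X\times P_0$ and on $X'\times P$. Then for each $\epsilon>0$ there is a homotopy of liftings $F^s$ $(s\in[0,1])$ with $F^0=F$ such that
\begin{itemize}
\item[(i)] $F^1$ is holomorphic on $X\times P$;
\item[(ii)] the homotopy is holomorphic near $K\times P$, and $\epsilon$-close to $F$ on $K\times P$;
\item[(iii)] $F^s=F$ on $T$ for all $s$.
\end{itemize}
A complex manifold $Y$ has POP if the map $Y\to\text{point}$ does.
\end{definition}

\begin{theorem}[{Forstneri\v c \cite[Theorem 4.2]{F09}}]\label{main}
Let $\pi\colon E\to B$ be a subelliptic submersion of complex spaces (Definition \ref{spray}), or a holomorphic fiber bundle whose fiber has {\rm POP}. Then $\pi$ has {\rm POP}.

If moreover $F$ is holomorphic on $U\times P$ for a neighborhood $U$ of $K\cup X'$, then the homotopy can be chosen holomorphic on $U'\times P$ for a smaller neighborhood $U'$, and equal to $F$ to any given finite order along $X'$.
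\end{theorem}

This result extends the Oka principles of Grauert \cite{Grauert} and Gromov \cite{G89}. The proof in \cite{F09} deforms complexes of sections indexed by the nerve of a Cartan string, as in \cite{FP02}, and it treats singularities and interpolation by the induction over strata from \cite{F10a}. Studer \cite{Studer} turned the topological part of such proofs into a general theorem on sheaves, whose proof also uses complexes over nerves. A second route, for Euclidean parameter spaces, passes through the basic Oka property \cite{F10b} or convex ellipticity \cite{Kusakabe}. It relies on strongly pseudoconvex exhaustions, with a separate argument at critical points, and on stratifications; see \cite[Chapters 5--7]{F17}. The recent local criteria in \cite{ADGWX} establish the convex approximation property and rely on this theory to reach POP.

Here is the idea of the present proof. Suppose that $X\subset\C^N$, and ignore $K$, $X'$ and $P$. Working in charts, one finds liftings $G(x,y)$ of $f(x)$, defined for $y\in\C^N$ close to $x$, holomorphic in $x$ and continuous in $y$, with $G(x,x)=F(x)$. If $G$ is approximated by such a family $\wh G$ defined for all $x\in X$ and $y$ in a large ball, then
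\[
F(x)\approx \wh G(x,x),\qquad s\longmapsto \wh G\bigl(x,(1-s)x\bigr)
\]
deforms $F$ to the holomorphic lifting $\wh G(x,0)$. To find $\wh G$, we enlarge the domain of $G$ by small convex caps. Approximation across a cap requires a holomorphic homotopy from the given lifting to one that extends over the cap, and this is where topology usually enters. Here the homotopy is explicit: keep $x$ fixed and slide $y$ to a point $x_0$ under the cap. Since $x$ does not move, the topology and the singularities of $X$ play no role.

\begin{remark}
I have not found this argument (Propositions \ref{diagonal} and \ref{approx}) in the literature. Its ingredients have the following sources. Families of germs along the diagonal come from Gromov's theory of sheaves \cite[\S2.2]{G86}, and the use of small bumps from Henkin and Leiterer \cite{HL}. Fiberwise retractions like those of Lemma \ref{retraction} appear in \cite{F10a}. The spray case of Lemma \ref{runge} is the Runge theorem of \cite{G89,F02}. Gluing by means of local sprays is from \cite{F06}, and the contraction in Lemma \ref{split} is the one in \cite[\S2.2]{ADGWX}, where it is credited to a preprint of OpenAI. Passing to a box by adding coordinates goes back to Oka and Cartan. Lemma \ref{extension} is \cite[Lemma 3.1]{FP01}, and restoring interpolation along a spray follows \cite{F05}. All these lemmas are proved below.
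\end{remark}

\section{Subelliptic submersions and local approximation}

A holomorphic map $\pi\colon E\to B$ is a \emph{submersion} if it is locally isomorphic to a projection $U\times W\to U$, with $U\subset B$ and $W\subset\C^d$ open. We call these isomorphisms \emph{charts}. The tangent spaces of the fibers form a holomorphic vector bundle $\VT E$, and $d$ will denote differentiation along fibers.

\begin{definition}\label{spray}
A \emph{spray} on $E$ is a holomorphic map $\phi\colon N\to E$ from a holomorphic vector bundle $N\to E$, with $\phi(0_e)=e$ and $\pi(\phi(N_e))=\pi(e)$. Sprays $\phi_j\colon N_j\to E$ $(j=1,\dots,m)$ form a \emph{dominating family} if the images of the derivatives $d\phi_j\colon N_{j,e}\to\VT_eE$ at $0_e$ span $\VT_eE$ for every $e$. The submersion is \emph{subelliptic} if $B$ is covered by open sets $U$ such that $E|_U$ has a dominating family.
\end{definition}

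Call an open set $U\subset B$ \emph{admissible} if $E|_U$ has a dominating family of sprays, or if $E|_U\to U$ has POP. A trivial bundle with POP fiber is of the second kind. From now on we assume only that \emph{$\pi$ is a submersion and that admissible sets cover $B$}.

Besides Cartan's Theorems A and B, we use the following standard facts.
\begin{itemize}
\item[(A)] Let $K$ be a compact $\cO(X)$-convex set in a Stein space $X$. Holomorphic sections of a vector bundle on $X$ that are defined near $K$ are uniform limits on $K$ of global ones. A function that is holomorphic near $K$ and on a closed subvariety $X'$ is a uniform limit on $K\cup X'$ of functions in $\cO(X)$. (Cartan--Oka--Weil; see \cite[Chapter 2]{F17}.)
\item[(B)] A locally closed Stein subvariety $Z$ of a complex space has a basis of Stein neighborhoods \cite{Siu}. If $Z$ is closed, so does $Z\cup K$, provided that the compact set $K$ is $\cO(\Omega)$-convex in some Stein open set $\Omega$ and that $K\cap Z$ is $\cO(Z)$-convex (\cite{F05}, \cite[Theorem 3.2.1]{F17}).
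\item[(C)] A relatively compact Stein open subset of a complex space embeds as a closed subvariety of some $\C^N$ \cite{N60}. A complex space that is the union of two closed Stein subvarieties is Stein, since its normalization is \cite{N62}.
\item[(D)] A continuous map from a closed subset of a compact Hausdorff space to a closed ball of a Banach space extends continuously to the whole space, with values in the same ball \cite{Arens}.
\end{itemize}
In a chart, the implicit function theorem in the fiber variable is proved by contraction. It therefore holds with continuous parameters, and with holomorphic parameters in a complex space.

Let $Q$ be a parameter space, and write $z=(x,q)$ for points of $X\times Q$. A compact set $A\subset X\times Q$ is \emph{Runge} if all its slices $A_q\subset X$ are $\cO(X)$-convex. By compactness, an open condition that holds on one slice also holds on the nearby slices. This is what allows us to use partitions of unity on $Q$.

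\begin{lemma}\label{retraction}
Let $f\colon X\times Q\to B$ be holomorphic, and let $a$ be a lifting of $f$ near a compact set $A$. Assume that, for each $q$, the graph of $a(\cdot,q)$ over $A_q$ has a Stein neighborhood in $X\times E$. Then there are holomorphic maps
\[
u(z,e)\in\C^M,\qquad r(z,v)\in\pi^{-1}(f(z)),\qquad c(z,v,e)\in\C^M,
\]
defined for $(z,v,e)$ near $\{(z,u(z,a(z)),a(z)):z\in A\}$, such that for $\pi(e)=f(z)$
\begin{equation}\label{identities}
r(z,u(z,e))=e,\qquad r(z,v+c(z,v,e))=e,\qquad c(z,v,r(z,v))=0.
\end{equation}
Given a dominating family $\phi_j\colon N_j\to E$, there are also linear maps $\xi_j(z,e)\colon\C^M\to N_{j,e}$, holomorphic in $(z,e)$, with $\sum_j d\phi_j\circ\xi_j\circ du=\id$ on $\VT_eE$.
\end{lemma}

By (B), the hypothesis holds if $X$ is Stein, $A$ is Runge, and $a$ is holomorphic near $A$.

\begin{proof}
The graph over each slice has a Stein neighborhood $\Omega_i$ with a holomorphic map $u_i\colon\Omega_i\to\C^{M_i}$ such that $du_i$ is injective on $\VT E$. By Theorem B, $du_i$ has a holomorphic left inverse $V_i$. Choose finitely many $\Omega_i$ and continuous real functions $\theta_i$ on $Q$ with $\sum\theta_i^2=1$, such that $\Omega_i$ contains the graph over $A_q$ for $q\in\supp\theta_i$. Then
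\[
u=(\theta_iu_i)_i,\qquad V\bigl((v_i)_i\bigr)=\sum\theta_iV_i(v_i)
\]
are holomorphic near the graph of $a$ over $A$, and $V\circ du=\id$. If a dominating family is given, Theorem B lifts each $V_i$ through the surjection $\bigoplus N_j\to\VT E$. This gives the maps $\xi_j$.

Consider the equation
\[
V(z,e)\bigl(v-u(z,e)\bigr)=0,\qquad e\in\pi^{-1}(f(z)).
\]
For $v=u(z,a(z))$ it has the solution $e=a(z)$, where its derivative in $e$ is $-\id$. Let $e=r(z,v)$ be the unique nearby solution, and set $c(z,v,e)=-du\bigl(V(z,e)(v-u(z,e))\bigr)$. The identities \eqref{identities} follow from uniqueness and $V\circ du=\id$.
\end{proof}

For a small open ball $\B\subset\C^M$ about $0$, the \emph{local spray}
\[
\sigma(z,t)=r\bigl(z,u(z,a(z))+t\bigr),\qquad \sigma(z,0)=a(z),
\]
is defined near $A\times\ol\B$. Let $A'$ be a compact subset of a small neighborhood of $A$. By \eqref{identities}, a lifting $H$ that is close to $\sigma$ on $A'\times\ol\B$ can be written there as
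\begin{equation}\label{transition}
H(z,t)=\sigma\bigl(z,t+c_H(z,t)\bigr),\qquad c_H(z,t)=c\bigl(z,u(z,a(z))+t,H(z,t)\bigr).
\end{equation}
Here $c_\sigma=0$, and $c_H\to0$ uniformly as $H\to\sigma$. The map $c_H$ is holomorphic in any variables in which $a$ and $H$ are.

The next lemma is the only place where the definition of admissibility is used.

\begin{lemma}\label{runge}
Let $X$ be Stein, let $f\colon X\times Q\to U$ be a holomorphic map to an admissible set, let $A\subset X\times Q$ be Runge, and let $L\subset X$ be compact with $A\subset L\times Q$. Let $a_s$ $(s\in[0,1])$ be a homotopy of holomorphic liftings near $A$ such that $a_0$ is defined and holomorphic on $X\times Q$. Then $a_1$ is a uniform limit on $A$ of liftings holomorphic near $L\times Q$.
\end{lemma}

\begin{proof}
We may assume that $B=U$ and that $L$ is $\cO(X)$-convex.

\emph{Case 1: there is a dominating family $\phi_j\colon N_j\to E$.} Call a holomorphic lifting $a$ near $A$ \emph{approximable} if it is a limit as in the lemma. A \emph{move} replaces $a$ by $\phi_j(\xi(z,a(z)))$, where $\xi(z,e)\in N_{j,e}$ is holomorphic near the graph of $a$ over $A$.

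Moves preserve approximability. Indeed, let $b$ be holomorphic near $L\times Q$ and close to $a$ on $A$. It suffices to approximate the section $\xi(z,b(z))$ of $b^*N_j$ on $A$ by sections holomorphic near $L\times Q$. For a fixed $q_0$, (A) gives an approximating section over a Stein neighborhood of $L$. By (B) and Theorem B, it extends to a section of $N_j$ on a neighborhood of the graph of $b(\cdot,q_0)$. Evaluated along $b(\cdot,q)$, this extension is a good approximation on $A_q$ for all $q$ near $q_0$. Now use a partition of unity on $Q$.

Apply Lemma \ref{retraction} to the whole homotopy, with parameter space $Q\times[0,1]$. For fixed $(z,s)$ and small $t\in\C^M$, let $\Phi^t$ be the composition of the $m$ maps $e\mapsto\phi_j(\xi_j(z,s,e)t)$. The local self-map
\[
e\longmapsto \Phi^{u(z,s,e)-u(z,s,a_s(z))}(a_s(z))
\]
of the fiber fixes $a_s(z)$, and its differential there is the identity. By the inverse function theorem and compactness, there is $\delta>0$ such that for $|s'-s|<\delta$ we have $a_{s'}(z)=\Phi^{\tau(z)}(a_s(z))$, with $\tau$ small and holomorphic near $A$. Thus $a_{s'}$ arises from $a_s$ by $m$ moves. Since $a_0$ is approximable, so is $a_1$.

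\emph{Case 2: $E\to U$ has {\rm POP}.} For a suitable cutoff function $\chi$, the map $F(z)=a_{\chi(z)}(z)$ is a lifting on $X\times Q$ that equals $a_1$ near $A$. The only obstacle to applying POP is that the slices of $A$ vary.

Choose a finite partition of unity $(\theta_i)$ on $Q$ and compact $\cO(X)$-convex sets $K_i$ such that $A_q\subset K_i$ for $q\in\supp\theta_i$, and $F$ is holomorphic near $K_i\times\supp\theta_i$. For each nonempty set $J$ of indices put $K_J=\bigcap_{i\in J}K_i$ and
\[
O_J=\{q:\ \theta_i(q)>0 \text{ and } \theta_i(q)>\theta_j(q)\text{ for all } i\in J,\ j\notin J\}.
\]
These open sets cover $Q$, and two of them meet only if one index set contains the other. List the pairs $(O_J,K_J)$ as $(O^1,K^1),(O^2,K^2),\dots$ in order of increasing $|J|$. Then
\begin{equation}\label{nested}
k<l \ \text{ and }\ O^k\cap O^l\ne\emptyset\quad\Longrightarrow\quad K^l\subset K^k.
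\end{equation}
Choose compact sets $Q_k$ covering $Q$, with compact neighborhoods $Q_k'\subset O^k$.

At step $k$, apply POP with the set $K^k$ and the parameter pair $Q_k'\cap\bigcup_{j<k}Q_j\subset Q_k'$. If $F^s$ is the resulting homotopy, replace $F$ by $F^{\chi_k(q)}$, where $\chi_k=1$ on $Q_k$ and $\chi_k$ is supported in the interior of $Q_k'$. The new $F$ is holomorphic on $X\times\bigcup_{j\le k}Q_j$ and is close to the old one on $A$. By \eqref{nested}, its restriction to $X\times Q_l'$ is still holomorphic near $K^l\times Q_l'$ for $l>k$. So the induction continues, and its last step gives the required lifting.
\end{proof}

\section{Convex approximation near the diagonal}

In this section $X$ is a closed subvariety of $\C^N$. We consider maps of the form
\begin{equation}\label{iota}
\iota\colon X\times Q\to\C^n,\qquad \iota(x,q)=(x,\mu(x,q)),
\end{equation}
where $\mu$ is holomorphic on $\C^N\times Q$. For a compact convex set $C\subset\C^n$, the set $[C]=\iota^{-1}(C)$ is Runge. Every neighborhood of $[C]$ contains $[C']$ for some compact convex neighborhood $C'$ of $C$. Given a real affine function $\lambda$ that vanishes somewhere on $C$, we write
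\[
C^\pm=C\cap\{\pm\lambda\ge0\},\qquad C^0=C^+\cap C^-.
\]

\begin{lemma}\label{split}
Given a neighborhood $W$ of $[C^0]$, a ball $\B\subset\C^M$ about $0$ and $\epsilon>0$, there is $\eta>0$ with the following property. If $c\colon W\times\B\to\C^M$ is holomorphic and $|c|<\eta$, then there are holomorphic maps $\alpha^\pm$ near $[C^\pm]$, with values in $\B$ and $|\alpha^\pm|<\epsilon$, such that
\[
\alpha^-(z)=\alpha^+(z)+c(z,\alpha^+(z))\quad\text{near }[C^0].
\]
\end{lemma}

The proof is given at the end of the section. We now come to the central step. In it, the variable $y$ is only a continuous parameter.

\begin{proposition}\label{diagonal}
Let $D\subset\C^N$ be a closed ball and $L=X\cap D$. Let $f\colon X\times P\to B$ and $g\colon\C^N\times P\to\C^k$ be holomorphic. Regard $f$ as a map on $X\times Q$, where $Q=P\times D$, and set
\[
\Sigma=\{(x,p,y)\in L\times P\times D:\ |g(x,p)|\,|x-y|\le1\}.
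\]
Then every holomorphic lifting of $f$ near $\Sigma$ is a uniform limit on $\Sigma$ of holomorphic liftings near $L\times Q$.
\end{proposition}

\begin{proof}
Choose a partition of unity $\theta=(\theta_1,\dots,\theta_l)$ on $P$ and $\delta\in(0,1/l)$ such that $\delta|g|\le1$ on $L\times P$, and such that $f$ maps each of the sets
\[
\{x\in X:|x-x_0|<2\delta\}\times\supp\theta_i\qquad(x_0\in L,\ i=1,\dots,l)
\]
into an admissible set. Put
\[
\iota(x,p,y)=\bigl(x,\ \theta(p),\ g(x,p)\otimes(x-y)\bigr),\qquad
C_\kappa=D\times[0,1]^l\times\{|\zeta|\le\kappa\}.
\]
Then $[C_1]=\Sigma$, and $[C_\kappa]=L\times Q$ for some $\kappa\ge1$, which we fix. Note that $\iota$ is affine in $y$.

Call a compact convex set $C$ with $C_1\subset C\subset C_\kappa$ \emph{good} if every holomorphic lifting near $[C]$ is a uniform limit on $[C]$ of holomorphic liftings near $[C_\kappa]$. The set $C_\kappa$ is good. The intersection $C$ of a chain of good sets $C_\nu$ is good, because each neighborhood of $[C]$ contains some $[C_\nu]$. By Zorn's lemma there is a minimal good set $C$. We must show that $C=C_1$.

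Suppose not. Take a ball that contains $C_1$ but not $C$, and a point of $C$ farthest from its center. Cutting just below the tangent plane at this point gives $\lambda$ with
\[
C_1\subset C^-\ne C,\qquad \diam C^+<\delta .
\]
We shall approximate any holomorphic lifting $a$ near $[C^-]$, uniformly on $[C^-]$, by holomorphic liftings near $[C]$. Then $C^-$ is good, a contradiction.

\emph{The homotopy.} We may assume that $[C^+]$ contains a point $(x_0,p_0,y_0)$, since otherwise $[C]=[C^-]$. Choose $i$ with $\theta_i(p_0)\ge1/l$, and put $L_0=\{x\in L:|x-x_0|\le\delta\}$. Then
\[
[C^+]\subset L_0\times\{\theta_i>0\}\times D,\qquad L_0\times P\times\{x_0\}\subset[C_1].
\]
Hence $a(x,p,x_0)$ is holomorphic on $X_0\times P$, where $X_0$ is a Stein neighborhood of $L_0$ in $\{|x-x_0|<2\delta\}$. For $(x,p,y)\in[C^0]$ and $y_s=(1-s)x_0+sy$ we have
\begin{equation}\label{slide}
\iota(x,p,y_s)=(1-s)\,\iota(x,p,x_0)+s\,\iota(x,p,y)\in C^-,\qquad s\in[0,1].
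\end{equation}
Let $\sigma$ be a local spray over $a$, holomorphic near $[C^-]\times\ol\B$. By \eqref{slide},
\[
\sigma_s(x,p,y,t)=\sigma(x,p,y_s,st)
\]
is a homotopy of holomorphic liftings near $[C']\times\ol\B$, where $C'$ is a small compact convex neighborhood of $C^0$. We choose $C'$ so that also $[C']\subset X_0\times\{\theta_i>0\}\times D$ and \eqref{transition} applies over $[C']$. The homotopy ends at $\sigma_1=\sigma$, and it starts at $\sigma_0=a(x,p,x_0)$, which is holomorphic for all $(x,t)\in X_0\times\C^M$.

\emph{Approximation and gluing.} Apply Lemma \ref{runge} on $X_0\times\C^M$, with parameter space $\supp\theta_i\times D$. It gives a holomorphic lifting $\wh\sigma$ near $([C^+]\cup[C'])\times\ol\B$ that is as close to $\sigma$ on $[C']\times\ol\B$ as we wish. By \eqref{transition},
\[
\wh\sigma(z,t)=\sigma(z,t+c(z,t)),
\]
where $c$ is holomorphic and arbitrarily small on the fixed set $\iota^{-1}(\operatorname{int}C')\times\B$. Let $\alpha^\pm$ be given by Lemma \ref{split}. The liftings $\sigma(z,\alpha^-(z))$ near $[C^-]$ and $\wh\sigma(z,\alpha^+(z))$ near $[C^+]$ agree near $[C^0]$. They define a holomorphic lifting near $[C]$, which is close to $a=\sigma(\cdot,0)$ on $[C^-]$.
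\end{proof}

It remains to prove Lemma \ref{split}. We write $H^\infty$ for the Banach space of bounded holomorphic functions.

\begin{lemma}\label{extension}
Let $\Omega'\Subset\Omega\subset\C^n$ be open sets with $\Omega$ Stein, and let $Z\subset\Omega$ be a closed subvariety. There is a bounded linear operator $\Lambda\colon H^\infty(Z)\to H^\infty(\Omega')$ with $\Lambda h=h$ on $Z\cap\Omega'$.
\end{lemma}

\begin{proof}
Let $\Omega'\Subset\Omega''\Subset\Omega$. By Theorem B and the open mapping theorem, $h$ has a holomorphic extension bounded by $\mathrm{const}\,\|h\|$ on $\Omega''$. Among the holomorphic functions on $\Omega''$ that equal $h$ on $Z\cap\Omega''$, let $\Lambda h$ have the least $L^2$ norm. It depends linearly on $h$, and the mean value inequality bounds it on $\Omega'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
Enlarging $C$ slightly, we may assume that it is a polytope. Append to $\iota$ complex affine functions of $\iota$ whose real parts define the faces of $C$, and one more whose real part is $\lambda$. The new map again has the form \eqref{iota}. So we may assume that $C$ is a product of closed rectangles and that $\lambda=\Re w_n$, where $w$ is the coordinate on $\C^n$. Let $C^\pm_\delta$ and $C^0_\delta$ be the open boxes obtained by moving all faces outward by $\delta$. Fix $\delta$ with $\iota^{-1}(C^0_{4\delta})\subset W$.

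First we extend $c$ to a holomorphic map $\wt c$ on $C^0_\delta\times Q\times\B$ such that
\[
\wt c(\iota(x,q),q,t)=c(x,q,t),\qquad |\wt c\,|\le M_0\eta,
\]
with $M_0$ independent of $c$ and $\eta$. By a partition of unity, it suffices to do this for $q$ near a given $q_0$. The automorphism $\Psi_q(x,\zeta)=(x,\zeta-\mu(x,q))$ of $\C^n$ takes $\iota(x,q)$ to $(x,0)$. Put $\Omega'=\Psi_{q_0}(C^0_{2\delta})$ and $\Omega=\Psi_{q_0}(C^0_{3\delta})$. For $q$ near $q_0$ we have $\Psi_q(C^0_\delta)\Subset\Omega'$ and $\Omega\Subset\Psi_q(C^0_{4\delta})$. Thus $c(\cdot,q,t)$ is holomorphic near the closure of $Z=\Omega\cap(X\times\{0\})$, and we can take
\[
\wt c(w,q,t)=\bigl(\Lambda\, c(\cdot,q,t)\bigr)(\Psi_q(w)).
\]

Next, let $\chi$ be a smooth function of $\Re w_n$ that equals $0$ for $\Re w_n\le-\delta/2$ and $1$ for $\Re w_n\ge\delta/2$. For a bounded holomorphic map $h\colon C^0_\delta\times Q\to\C^M$ put
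\[
\Theta h(w',w_n,q)=\frac1\pi\iint\frac{h(w',\zeta,q)}{w_n-\zeta}\,\frac{\partial\chi}{\partial\bar\zeta}\,dA(\zeta),
\]
integrating over the last factor of $C^0_\delta$. Then $J^-h=\chi h-\Theta h$ and $J^+h=(\chi-1)h-\Theta h$ are holomorphic on $C^-_\delta\times Q$ and $C^+_\delta\times Q$, respectively. The operators $J^\pm$ are linear and bounded in the supremum norm, and $J^-h-J^+h=h$.

If $\eta$ is small, the Cauchy estimates in $t$ show that $h\mapsto\wt c(\cdot,J^+h)$ is a contraction of the ball $\{\|h\|\le M_0\eta\}$. Let $h$ be its fixed point. Then $\alpha^\pm(x,q)=(J^\pm h)(\iota(x,q),q)$ satisfy the required equation, and they are $O(\eta)$.
\end{proof}

\section{The parametric Oka principle for liftings}

We first deduce an Oka principle with approximation on a Runge set.

\begin{proposition}\label{approx}
Let $X\subset\C^N$ be a closed subvariety, $X_0\Subset X$ an open set, and $S\subset X_0\times P$ a Runge subset of $X\times P$. Let $f\colon X\times P\to B$ be holomorphic, and let $F$ be a lifting of $f$ that is holomorphic near $S$. Then over $X_0\times P$ there is a homotopy of liftings from $F$ to a holomorphic lifting, which is holomorphic near $S$ and arbitrarily close to $F$ on $S$.
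\end{proposition}

\begin{proof}
Take a closed ball $D$ about $0$ that contains $X_0$ in its interior. Put $L=X\cap D$ and $\Delta=\{(x,p,x):x\in L,\ p\in P\}\subset X\times P\times D$.

\emph{Step 1. There is a lifting $G(x,p,y)$, holomorphic in $x$ near $\Delta\cup(S\times D)$, that equals $F(x,p)$ on $\Delta$ and near $S\times D$.}

Choose finitely many continuous functions $\chi_j\colon D\times P\to[0,1]$ with supports disjoint from $S$, having two properties. First, $F$ maps $\supp\chi_j\cap(L\times P)$ into a chart of $\pi$, with fiber coordinate $w_j$. Second, near each point of $L\times P$, either $F$ is holomorphic or some $\chi_j$ equals $1$. By Tietze's theorem, $w_j\circ F$ extends from $\supp\chi_j\cap(L\times P)$ to a continuous map $k_j$ on $D\times P$.

Start with $G_0(x,p,y)=F(x,p)$, and define liftings $G_j$ near $\Delta$ by
\[
w_j\circ G_j=\bigl(1-\chi_j(y,p)\bigr)\,w_j\circ G_{j-1}+\chi_j(y,p)\,k_j(y,p),
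\]
with $G_j=G_{j-1}$ where $\chi_j(y,p)=0$. On $\Delta$ this leaves the value $F$ unchanged, so $G_j$ is well defined near $\Delta$. The weights do not involve $x$. Hence $G_j$ is holomorphic in $x$ wherever $G_{j-1}$ is, and also wherever $\chi_j=1$. The last $G_j$ is therefore holomorphic near $\Delta$. It equals $F(x,p)$ near $\Delta\cap(S\times D)$, so we may extend it by $F(x,p)$ near $S\times D$.

\emph{Step 2. Choice of $g$.} Choose a neighborhood $W$ of $S$ with $G=F$ on $W\times D$. Choose $\rho>0$ such that $G$ is holomorphic near all $(x,p,y)\in L\times P\times D$ with $|x-y|\le\rho$.

Let $(x_0,p_0)\in(L\times P)\setminus W$. Since $S$ is Runge, there are an entire function $h$ and a cutoff function $\theta$ on $P$ such that $|\theta h|>1$ at $(x_0,p_0)$ and $|\theta h|<1$ on $S$. High powers of finitely many such products are the components of a holomorphic map $g$ with
\[
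|g|<1/\diam D\ \text{ on } S,\qquad |g|>1/\rho\ \text{ on }(L\times P)\setminus W .
\]
Then $G$ is holomorphic near the Runge set $\Sigma$ of Proposition \ref{diagonal}. Let $\chi\colon X\times P\to[0,1]$ be continuous, equal to $0$ near $S$, and equal to $1$ outside $W\cap\{|g|<1/\diam D\}$. With $\psi(x,p)=\chi(x,p)\,x$ we have
\[
(x,p,\psi(x,p))\in\Sigma,\qquad G(x,p,\psi(x,p))=F(x,p)\qquad\text{on }L\times P.
\]

\emph{Step 3. The homotopy.} By Proposition \ref{diagonal}, there is a holomorphic lifting $\wh G$ near $L\times P\times D$ that is close to $G$ on $\Sigma$. Apply Lemma \ref{retraction} to $G$ on $\Sigma$. The liftings
\[
G^s=r\bigl(\cdot,(1-s)u(\cdot,G)+s\,u(\cdot,\wh G)\bigr)
\]
are holomorphic near $\Sigma$, are close to $G$ on $\Sigma$, and join $G$ to $\wh G$. Follow the homotopy $G^s(x,p,\psi)$ by the homotopy $\wh G(x,p,(1-s)\psi)$. This leads from $F$ to the holomorphic lifting $\wh G(x,p,0)$. Near $S$ we have $\psi=0$, so the whole homotopy is holomorphic near $S$ and close to $F$ on $S$.
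\end{proof}

Interpolation is obtained by approximating a local spray over $F$ and then correcting the spray variable.

\begin{proposition}\label{interp}
Assume the data of Definition \ref{POP}, and let $L\supset K$ be a compact subset of $X$. There is a homotopy of liftings $F^s$ on $X\times P$, starting at $F$ and satisfying {\rm(ii)} and {\rm(iii)}, such that $F^1$ is holomorphic near $L\times P$.
\end{proposition}

\begin{proof}
It suffices to find the homotopy over a neighborhood of $L$, since we can then replace $s$ by $s\chi(x)$ for a cutoff function $\chi$. By (C), we may thus assume that $X$ is a closed subvariety of $\C^N$. Choose open balls $D_0\Subset D_1$ with $L\subset D_0$, and put
\[
S=(K\times P)\cup\bigl(T\cap(\ol D_1\times P)\bigr).
\]
This set is Runge. Indeed, a point of $X\cap\ol D_1$ outside $K\cup X'$ is separated from that set by $h_1h_2^m$ for large $m$, where $h_1=h_2=1$ at the point, $h_1=0$ on $X'$, and $|h_2|<1$ on $K$.

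The graph of $F(\cdot,p)$ over $S_p$ has a Stein neighborhood. For $p\in P_0$ this is the first part of (B). For other $p$, apply the second part to the graphs over $X'$ and over $K$, taking for $\Omega$ a Stein neighborhood of the graph over a Stein neighborhood of $K$. Lemma \ref{retraction} now gives $u$ and $r$. Put $v(z)=u(z,F(z))$, and choose $\B$ so that $\sigma(z,t)=r(z,v(z)+t)$ is defined near $S\times3\ol\B$.

\emph{Approximation.} By (A) on each slice and a partition of unity on $P$, there is a map $v'$ that is holomorphic near $S$ and arbitrarily close to $v$ on $S$. Let $\chi(z,t)$ be a cutoff function equal to $1$ near $S\times\ol\B$, with support close to this set. Define liftings on $X\times P\times\C^M$ by
\[
H^s(z,t)=r\Bigl(z,\ v(z)+\chi(z,t)\bigl(t+s(v'(z)-v(z))\bigr)\Bigr),\qquad s\in[0,1],
\]
and by $H^s(z,t)=F(z)$ off the support of $\chi$. Then $H^0(z,0)=F(z)$, and $H^1$ is holomorphic near $S\times\ol\B$. Proposition \ref{approx}, applied on $X\times\C^M$, continues this homotopy for $s\in[1,2]$ over a neighborhood of $(X\cap\ol D_1)\times P\times\ol\B$, with $H^2$ holomorphic.

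For all $s\in[0,2]$, the lifting $H^s$ is holomorphic near $K\times P\times\ol\B$. On $S\times\ol\B$ it is as close to $H^0=\sigma$ as we wish, and it is holomorphic in $t$. It is also holomorphic in $x\in X'\cap D_1$, and in $x\in X\cap D_1$ when $p\in P_0$.

\emph{Correction.} By \eqref{transition}, $H^s(z,t)=\sigma(z,t+c^s(z,t))$ on $S\times\ol\B$, with $c^s$ small and $c^0=0$. Solving $t=-c^s(z,t)$ by contraction gives small maps $\tau^s$ with
\[
H^s(z,\tau^s(z))=F(z)\quad(z\in S),\qquad \tau^0=0.
\]
They are continuous in $(z,s)$, and holomorphic in $x$ on the same sets as above.

Apply Lemma \ref{extension} to $\tau^s(\cdot,p)|_{X'\cap D_1}$ to get small holomorphic maps $\tau_1^s$ on $(X\cap D_0)\times P$, with $\tau_1^0=0$. For $(p,s)\in P_0\times[0,2]$, the difference $\tau^s-\tau_1^s$ is a small element of the Banach space of bounded holomorphic maps on $X\cap D_0$ that vanish on $X'$. Extend this family by $0$ to $P\times\{0\}$, and then by (D) to a small family $\tau_2^s$ for all $(p,s)\in P\times[0,2]$. The maps $\wt\tau^s=\tau^s_1+\tau^s_2$ are small and holomorphic on $(X\cap D_0)\times P$, they equal $\tau^s$ on $T$, and $\wt\tau^0=0$. After rescaling $s$, the homotopy
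\[
F^s(z)=H^s(z,\wt\tau^s(z))
\]
has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Exhaust $X$ by compact $\cO(X)$-convex sets $K=L_0\subset L_1\subset\cdots$, each in the interior of the next. Apply Proposition \ref{interp} successively to the pairs $L_j\subset L_{j+1}$, with error less than $2^{-j-2}\epsilon$ on $L_j\times P$. Run the $j$-th homotopy during the time $[1-2^{-j},1-2^{-j-1}]$. As $s\to1$, the liftings converge uniformly on compact sets to a holomorphic lifting $F^1$. This proves that $\pi$ has POP.

The statement on jets follows by applying POP twice. By (B), we may assume that $U$ is Stein. Let $\cI$ be the required power of the ideal sheaf of $X'$. Form a space $\wt X$ by gluing a second copy $U^*$ of $U$ to $X$ along $X'$. Its holomorphic functions are the pairs of holomorphic functions on the two pieces that agree modulo $\cI$. Where $h=(h_1,\dots,h_m)$ generates $\cI$, this ringed space is the reduced subvariety
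\[
\{(x,w)\in X\times\C^m:\ w=0\ \text{ or }\ w=h(x)\}.
\]
Indeed, a pair $(\varphi,\ \varphi+\sum\varphi_jh_j)$ is the restriction of $\varphi(x)+\sum\varphi_j(x)w_j$, and conversely the two restrictions of a holomorphic function agree modulo $\cI$. Hence $\wt X$ is a complex space. By (C), both $\wt X$ and its open subset $\wt U=U\cup U^*$ are Stein, and $K\subset U$ is holomorphically convex in both.

Pull back $f$ and $F$ by the natural map $\wt X\to X$. Apply POP on $\wt X$, with the set $K$ and the subvariety $U^*$, to get a homotopy $G^s$. Both $G^0$ and $G^1$ are holomorphic on $\wt U\times P$. Apply POP again on $\wt U$, with the same $K$ and $U^*$, to the family $G^s$ and the parameter pair
\[
(P_0\times[0,1])\cup(P\times\{0,1\})\subset P\times[0,1].
\]
This gives liftings $G^{s,s'}$ with $G^{s,0}=G^s$ and with $G^{s,1}$ holomorphic on $\wt U\times P$. Since $G^{s,1}=F$ on $U^*\times P$, its restriction to $U\times P$ agrees with $F$ modulo $\cI$.

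Finally, let $\chi\colon X\to[0,1]$ be continuous, supported in $U$, and equal to $1$ near $K\cup X'$. Put $F^s(x,p)=G^{s,\chi(x)}(x,p)$ for $x\in U$, and $F^s=G^s$ elsewhere on $X\times P$. This homotopy starts at $F$ and satisfies (i)--(iii). Near $K\cup X'$ it equals $G^{s,1}$, so it is holomorphic there and has the prescribed jets.
\end{proof}

\begin{remark}
We used only that admissible sets cover $B$. The proof therefore also shows that a submersion has POP if it has POP locally over the base, which is the nontrivial half of \cite[Theorem 4.7]{F09}. The ascent and descent of POP along subelliptic Serre fibrations \cite[Theorem 1.2]{F09} is derived from Theorem \ref{main} in \cite[\S5]{F09}, and that derivation needs no change.
\end{remark}

\end{document}
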